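# Predicativity through transfinite reflection, without oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordón-Franco, Fernández-Duque, Joosten and Lara-Martín characterized $\mathrm{ATR}_0$ by consistency and reflection for the iterated $\omega$-rule, asserted for every oracle. We determine the exact strength of these principles for each single oracle $Z$, and in particular with no oracle. Over $\mathrm{RCA}_0$, they hold if and only if either $\mathrm{ATR}_0$ holds, or $\omega_1^Z$ exists and arithmetical recursion with arbitrary parameters is possible along it. We prove the corresponding theorem at every level $\Pi^1_{n+2}$ of reflection. It follows that all oracles can be removed without losing any $\Sigma^1_2$ theorem, and that this fails for $\Pi^1_2$ theorems.

## 1. Introduction

### The principles

We use the setting of [1]. The theory $\mathrm{ECA}_0$ is Robinson arithmetic with exponentiation, set induction and $\Delta^0_0$ comprehension. Let $T\supseteq\mathrm{ECA}_0$ be a representable theory. The theory $T|Z$ adds a predicate $\mathfrak O$, the axioms $\mathfrak O(\bar m)$ for $m\in Z$ and $\neg\mathfrak O(\bar m)$ for $m\notin Z$, and the axiom that $\mathfrak O$ defines a set. Write $\mathrm{Th}$ for its theorems, and put
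$$R(Y)=\{\varphi:\exists\psi\,(\forall m\ \psi(\bar m)\in Y\ \wedge\ T|Z\vdash\forall x\,\psi(x)\to\varphi)\}.$$
A *hierarchy* (iterated provability class) along a well-order $\Lambda$ is a set $P$ whose levels satisfy
$$P_\lambda=\mathrm{Th}\cup\bigcup_{\xi<\lambda}R(P_\xi)\qquad(\lambda\in\Lambda).$$
The formula $[\lambda|Z]^\Lambda_T\varphi$ says that $\varphi\in P_\lambda$ for every hierarchy $P$ along $\Lambda$.

For a class $\Gamma$, let $\mathrm{RFN}_T[\Gamma](Z)$ be the schema
$$\forall\Lambda\ \forall\lambda\in\Lambda\ \forall x\ \big(\mathrm{wo}(\Lambda)\wedge[\lambda|Z]^\Lambda_T\varphi(\dot x,\mathfrak O)\to\varphi(x,Z)\big),$$
where $\varphi(x,Z)\in\Gamma$ has no other free variables. Its instance for $\varphi=\bot$ is $\mathrm{Cons}_T(Z)$.

For $Z=\varnothing$ we may read $\mathfrak O(t)$ as $t\ne t$, and all our proofs work under this reading. It gives the original oracle-free provability predicate of Fernández-Duque and Joosten [3].

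### Previous results

The main theorem of [1] assumes

> **(H)** $\mathrm{ATR}_0$ proves that every set belongs to a full $\omega$-model of $T$.

It states that, over $\mathrm{ECA}_0$,
$$\mathrm{ATR}_0\ \equiv\ \forall Z\,\mathrm{Cons}_T(Z)\ \equiv\ \forall Z\,\mathrm{RFN}_T[\Pi^1_2](Z).$$
It is applied there to $\mathrm{ECA}_0$, $\mathrm{RCA}_0^*$, $\mathrm{RCA}_0$, $\mathrm{ACA}_0$ and $\mathrm{ACA}$. We call these five theories *basic*.

Fernández-Duque [2] extended the theorem. He characterized $\mathrm{ATR}_0+\Pi^1_n\text{-}\mathrm{TI}$ by $\Sigma^1_{n+1}$ reflection with all oracles, which amounts to $\Pi^1_{n+2}$ reflection. Related characterizations, through $\omega$-models and iterated syntactic reflection, are due to Jäger and Strahm [4], Pakhomov and Walsh [5], and Ichikawa [6].

These characterizations allow arbitrary sets in the reflected statements. To my knowledge, the strength of the principles above for one oracle, or none, has not been determined. The usual device of coding a parameter into $\Lambda$ [1, §3.2] does not apply: the theory cannot mention $\Lambda$, and $P_\lambda$ depends only on the order type of $\lambda$.

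### New results

Call a well-order $\Omega$ a *copy of $\omega_1^Z$* if its proper initial segments are, up to isomorphism, exactly the $Z$-computable well-orders.

The *recursion* along $\Lambda$ given by a formula $\theta$ asks for a set $H$ with
$$H_\alpha=\{m:\theta(m,\alpha,H_{<\alpha})\}\qquad(\alpha\in\Lambda),$$
where $H_{<\alpha}=\{\langle\beta,m\rangle:\beta<\alpha,\ m\in H_\beta\}$. Let $\mathrm{TR}(\Lambda)$ say that all $\Pi^0_2$ recursions along $\Lambda$ have solutions. For copies of $\omega_1^Z$ this implies the same for all arithmetical recursions (Proposition 6.1). Let $\mathrm{TI}_n(\Lambda)$ be $\Pi^1_n$ transfinite induction along $\Lambda$, with $\mathrm{TI}_0$ vacuous. Both principles allow **arbitrary set parameters**, and both are expressed using universal formulas.

Let $\mathrm A_n(Z)$ say that $\mathrm{ACA}_0$ holds and that at least one of the following holds:

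* **(I)** $\mathrm{ATR}_0+\Pi^1_n\text{-}\mathrm{TI}$;
* **(II)** there is a copy $\Omega$ of $\omega_1^Z$ with $\mathrm{TR}(\Omega)$ and $\mathrm{TI}_n(\Omega)$.

**Theorem 1.** The following equivalences hold over $\mathrm{ECA}_0$, with $Z$ a fixed parameter.

1. For basic $T$ and every $n\ge0$: $\ \mathrm{RFN}_T[\Pi^1_{n+2}](Z)\equiv\mathrm A_n(Z)$.
2. For basic $T$: $\ \mathrm I\Sigma^0_1+\mathrm{Cons}_T(Z)\equiv\mathrm A_0(Z)$.
3. For every $T$ satisfying (H): $\ \mathrm{RFN}_T[\Pi^1_1](Z)\equiv\mathrm A_0(Z)$.

The statement $\forall Z\,\mathrm A_n(Z)$ is equivalent to $\mathrm{ATR}_0+\Pi^1_n\text{-}\mathrm{TI}$: given a well-order $\Lambda$, take $Z=\Lambda$. So the known characterizations by reflection over basic theories result from quantifying over $Z$. Keeping $Z$ fixed gives the following.

**Theorem 2.** Let $T$ be basic, and let $\mathrm{OF}_n$ be the oracle-free theory $\mathrm{ECA}_0+\mathrm{RFN}_T[\Pi^1_{n+2}](\varnothing)$.

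1. $\mathrm{OF}_n$ and $\mathrm{ATR}_0+\Pi^1_n\text{-}\mathrm{TI}$ prove the same $\Sigma^1_2$ sentences. In particular, $\mathrm{RCA}_0+\mathrm{Cons}_T(\varnothing)$ has the same $\Sigma^1_2$ theorems as $\mathrm{ATR}_0$, and hence has proof-theoretic ordinal $\Gamma_0$.
2. This fails for $\Pi^1_2$ sentences. Indeed, every set $Z$ belongs to an $\omega$-model of $\mathrm{ACA}_0$ that satisfies $\mathrm{RFN}_T[\Pi^1_k](Z)$ for all $k$ but does not satisfy $\mathrm{ATR}_0$.
3. Over $\mathrm{RCA}_0$, if the hyperjump of $Z$ does not exist, then $\mathrm{Cons}_T(Z)$ for this one oracle is equivalent to $\mathrm{ATR}_0$.

I do not know whether $\mathrm I\Sigma^0_1$ can be omitted from Theorem 1(2).

The proof rests on a dichotomy. If the hierarchies never stabilize, their levels can be used to compare any two well-orders, which gives $\mathrm{ATR}_0$. If they stabilize, they do so exactly at $\omega_1^Z$, and every well-order is comparable with that ordinal. From this comparability we recover recursion with parameters that the theory cannot mention.

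## 2. Conventions and cited facts

Syntax is coded elementarily, and the inclusion $T\supseteq\mathrm{ECA}_0$ is assumed provable in $\mathrm{ECA}_0$. We use formalized completeness of $T|Z$ for bounded sentences about $\mathfrak O$ [1, §4.2].

Trees are nonempty subtrees of $\mathbb N^{<\mathbb N}$. Two well-orders are *comparable* if one is isomorphic to an initial segment of the other, possibly the whole order. A *full* $\omega$-model is a countable coded $\omega$-model with a satisfaction class for all formulas.

We use the following standard facts.

* **(F1)** Over $\mathrm{ACA}_0$, comparability of all well-orders is equivalent to $\mathrm{ATR}_0$ (Friedman; [7, V.6.8]).
* **(F2)** $\mathrm{ACA}_0$ proves Kleene's normal form theorem for $\Pi^1_1$ formulas, and that a tree is well-founded iff its Kleene–Brouwer order is a well-order [7, §V.1]. It proves that $\omega^L$ is a well-order whenever $L$ is (Girard; see [5, §1]).
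* **(F3)** $\mathrm{ACA}_0$ proves that if the hyperjump of $Z$ exists, then $Z$ belongs to a countable coded $\beta$-model. Provably in $\mathrm{ACA}_0$, such a model is correct for $\Sigma^1_1$ formulas and satisfies $\mathrm{ATR}_0$ and each instance of transfinite induction [7, §VII.2].
* **(F4)** The sets hyperarithmetical in a given set do not form a model of $\mathrm{ATR}_0$ [7, V.2.6, relativized].

Directly from the definition, the levels of a hierarchy increase, and $P_{\lambda+1}=R(P_\lambda)$. Also, if $\varphi\in P_\lambda$ and $T|Z\vdash\varphi\to\varphi'$, then $\varphi'\in P_\lambda$. Applying $\mathrm{Cons}_T(Z)$ to $\Lambda+1$ shows that every well-order $\Lambda$ carries a hierarchy with $\bot$ in no level. In $\mathrm{ACA}_0$, the levels are unique by arithmetical transfinite induction.

## 3. Obtaining arithmetical comprehension

**Lemma 3.1.** $\mathrm{ECA}_0+\mathrm{RFN}_T[\Pi^1_1](Z)$ proves $\mathrm I\Sigma^0_1$.

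*Proof.* For $\theta\in\Sigma^0_1$, let $\psi(x)$ be
$$\theta(0)\wedge\forall y(\theta(y)\to\theta(y+1))\to\theta(x),$$
with all parameters universally quantified. Each $\psi(\bar m)$ has a $T$-proof obtained elementarily from $m$. So $\forall x\,\psi(x)$ lies in level $1$ of every hierarchy along the order $2$. This sentence is logically equivalent to a $\Pi^1_1$ sentence, so reflection applies. ∎

**Lemma 3.2.** $\mathrm{ECA}_0+\mathrm I\Sigma^0_1+\mathrm{Cons}_T(Z)$ proves $\mathrm{ACA}_0$.

*Proof.* Take a hierarchy $Q$ along $\omega$ with $\bot$ in no level. We first find sentences separating its levels.

Let $\pi_0(v)$ express provability in $T|Z$, using $\mathfrak O$ for $Z$. Put
$$\pi_{k+1}(v):=\exists w\,\big(B(w,v)\wedge\forall m\ \pi_k(\mathrm{sub}(w,m))\big).$$
Here the bounded formula $B$ says that $w$ codes a formula $\psi$ and a $T|Z$-proof of $\forall x\,\psi\to v$, and $\mathrm{sub}(w,m)$ is the code of $\psi(\bar m)$. The map $k\mapsto\pi_k$ is elementary. By $\Pi^0_1$ induction on $k$ we show that, for all $j$,
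$$j\in Q_k\Rightarrow\pi_k(\bar j)\in Q_k,\qquad j\notin Q_k\Rightarrow\neg\pi_k(\bar j)\in Q_{k+1}.\tag{1}$$

For $k=0$, use bounded completeness and, for the second implication, one $\omega$-rule. Suppose (1) holds for $k$.

If $j\in Q_{k+1}$, with witness $w$, then $\pi_k(\mathrm{sub}(\bar w,\bar m))\in Q_k$ for all $m$. Hence $\pi_{k+1}(\bar j)\in Q_{k+1}$.

If $j\notin Q_{k+1}$, then for each $w$ either $B(w,j)$ fails or $\mathrm{sub}(w,m)\notin Q_k$ for some $m$. In both cases
$$\neg\big(B(\bar w,\bar j)\wedge\forall m\ \pi_k(\mathrm{sub}(\bar w,m))\big)\in Q_{k+1}.$$
Hence $\neg\pi_{k+1}(\bar j)\in Q_{k+2}$. This proves (1).

The diagonal lemma gives sentences $\delta_k$, elementarily in $k$, with $T|Z\vdash\delta_k\leftrightarrow\neg\pi_k(\ulcorner\delta_k\urcorner)$. If $\delta_k\in Q_k$, then (1) gives $\neg\delta_k\in Q_k$. The $\omega$-rule for $(x=0\to\delta_k)\wedge(x\ne0\to\neg\delta_k)$ then puts $\bot$ in $Q_{k+1}$. So $\delta_k\notin Q_k$, and (1) gives $\delta_k\in Q_{k+1}$. Thus
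$$\delta_k\in Q_j\iff k<j.$$

Now let $\theta(a,s)$ be bounded, with arbitrary set parameters. Let $\Lambda$ consist of all pairs $(a,0)$ and all pairs $(a,s+1)$ such that $s$ is least with $\theta(a,s)$, ordered lexicographically. It is a well-order by the $\Sigma^0_1$ least number principle. Let $P$ be a hierarchy along it.

By $\mathrm I\Sigma^0_1$, the predecessors of $(a,0)$ form a finite set, of some size $p(a)\le2a$. By $\Pi^0_1$ induction along this finite set, $P_{(a,0)}=Q_{p(a)}$. So $p(a)$ is the least $k\le 2a$ with $\delta_k\notin P_{(a,0)}$. This is a bounded definition from $P$. Finally,
$$\exists s\,\theta(a,s)\iff p(a+1)=p(a)+2.$$
Therefore $\Sigma^0_1$ comprehension holds. ∎

**In Sections 4–7 we work in $\mathrm{ACA}_0$.**

## 4. Comparing hierarchies

Call a formula *valid* if its universal closure holds in every full $\omega$-model of $T|Z$. The next lemma is the Henkin–Orey completeness argument, with the usual search-tree bound.

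**Lemma 4.1.**

(a) If $P$ is a hierarchy along a well-order, all members of $P_\lambda$ and $R(P_\lambda)$ are valid.

(b) For each valid $\varphi$ there is a $Z$-computable well-order $L_\varphi$ with a last element such that $\varphi$ lies in the last level of every hierarchy along $L_\varphi$.

*Proof.* For (a), fix a full model and use arithmetical transfinite induction.

For (b), we may assume that $\varphi$ is a sentence. Add set constants $c_0,c_1,\dots$. Computably list formulas $h_k(x)$ of the forms
$$x=0\leftrightarrow\sigma,\qquad \exists y\,\eta(y)\to\eta(x),\qquad \exists Y\,\eta(Y)\to\eta(c_k).$$
Arrange that every sentence $\sigma$ and every formula $\eta$ with one free variable is treated, at a stage $k$ larger than the indices of its constants. For a finite sequence $s$, let $\chi_s$ be
$$\bigwedge_{k<|s|}h_k(\overline{s(k)})\to\varphi,$$
with the constants replaced by variables and universally quantified. The sentences $\chi_{s^\frown i}$ are the numerical instances of one formula $\psi_s(x)$, and $T|Z\vdash\forall x\,\psi_s(x)\to\chi_s$.

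Let $S$ consist of those $s$ for which no $\chi_t$ with $t\subseteq s$ has a $T|Z$-proof with code below $|s|$. This is a $Z$-computable tree. If $f$ were a path, then
$$T|Z+\neg\varphi+\{h_k(\overline{f(k)}):k\in\mathbb N\}$$
would be consistent and complete, with numerals and the $c_k$ as Henkin witnesses. Its consequences would form the satisfaction class of an $\omega$-model of $T|Z+\neg\varphi$. So $S$ is well-founded.

Obtain $L_\varphi$ from the Kleene–Brouwer order of $S$ by replacing each $s$ with two points $s^-<s^+$. For a hierarchy $P$ along $L_\varphi$, we show $\chi_s\in P_{s^+}$ by induction. Each $\chi_{s^\frown i}$ lies in $P_{s^-}$: it is a theorem if $s^\frown i\notin S$, and otherwise the induction hypothesis applies. The $\omega$-rule gives $\chi_s\in P_{s^+}$. At the root we obtain $\varphi$. ∎

Given a hierarchy $P$ along $\Lambda$, call $\lambda$ *closed* if $R(P_\lambda)\subseteq P_\lambda$, and *open* otherwise. By induction, a closed level contains every level of every hierarchy along a well-order. In particular, the open points form an initial segment $\Lambda^\circ$. The levels increase strictly on $\Lambda^\circ$.

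**Lemma 4.2.** Let $P,Q$ be hierarchies along well-orders $\Lambda,K$. There is an isomorphism $f:I\to J$ between initial segments of $\Lambda^\circ$ and $K^\circ$, with $P_\lambda=Q_{f(\lambda)}$, such that one of the following holds:

* $I=\Lambda$;
* $J=K$;
* $I=\Lambda^\circ\ne\Lambda$ and $J=K^\circ\neq K$.

*Proof.* Say that open points $\lambda,\mu$ *match* if
$$\{P_\xi:\xi<\lambda\}=\{Q_\zeta:\zeta<\mu\}.$$
This relation is arithmetical. Matching points have equal levels. By strict increase, equality of levels is an isomorphism between their predecessors, and corresponding predecessors match again. So matching is an isomorphism between initial segments $I,J$.

If $I\ne\Lambda$ and $J\ne K$, the least points outside them have the same earlier levels, and hence the same level. They cannot be open, since they would then match. So both are closed. ∎

**Lemma 4.3.** Assume $\mathrm{Cons}_T(Z)$. If $\lambda$ is open, then $\Lambda{\restriction}\lambda$ is isomorphic to a $Z$-computable well-order.

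*Proof.* Choose $\varphi\in R(P_\lambda)\setminus P_\lambda$. It is valid. Apply Lemma 4.2 with a hierarchy along $K=L_\varphi$. If $\lambda\notin I$, the only possible alternative is $J=K$. Then $\varphi\in P_\xi$ for some $\xi\in I$, and $\xi<\lambda$, a contradiction. So $\Lambda{\restriction}\lambda\cong L_\varphi{\restriction}f(\lambda)$. ∎

**Proposition 4.4.** Assume $\mathrm{Cons}_T(Z)$. Then one of the following holds.

(a) $\mathrm{ATR}_0$ holds, and every well-order is isomorphic to a $Z$-computable one.

(b) There are a well-order $\Omega$ and a hierarchy along $\Omega+1$ whose last level is the set of valid formulas. Every well-order is comparable with $\Omega$, and every proper initial segment of $\Omega$ is isomorphic to a $Z$-computable well-order.

*Proof.* Suppose no hierarchy along a well-order has a closed point. Lemma 4.2 then compares any two well-orders, so (F1) gives $\mathrm{ATR}_0$. Lemma 4.3, applied to the last point of $\Lambda+1$, gives the rest of (a).

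Otherwise, take a hierarchy along some $\Lambda$ with a closed point, and put $\Omega=\Lambda^\circ$. By Lemma 4.1, its first closed level is the set of valid formulas. Lemmas 4.2 and 4.3 give the rest of (b). ∎

## 5. The closure ordinal is $\omega_1^Z$

Write $S_e$ for the tree with $Z$-index $e$. We need the following property.

> **(∗)** There is a computable sequence of sentences $\sigma_e$ such that, whenever $e$ is a $Z$-index of a tree, $S_e$ is well-founded iff $\sigma_e$ is valid.

Under $\mathrm{RFN}_T[\Pi^1_1](Z)$ we can take $\sigma_e$ to be "$S_e$ has no path", by Lemma 4.1(b).

Under consistency alone there is a difficulty. We do not yet know that $\omega$-jumps exist, so a path need not belong to any full model. We overcome this with Harrington's jump inversion for trees [8]; see the expositions [9, 10]. We include a proof because we need it in $\mathrm{ACA}_0$.

**Lemma 5.1.** Suppose $A^{(\omega)}$ exists. From an $A^{(\omega)}$-index of a tree $S$ one can compute an $A$-index of a tree $S^*$ such that:

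(i) if $S^*$ has a path, so does $S$;

(ii) if $f$ is a path of $S$, then $S^*$ has a path $g$ for which $(g\oplus A)^{(\omega)}$ exists and is computable from $f\oplus A^{(\omega)}$.

*Proof.* **One jump.** Let $B$ be a set and let $U$ be a tree with $B'$-index $u$. As in Friedberg's jump inversion, define strings $p(\tau)\subseteq q(\tau)$ recursively. Put $p(\varnothing)=\varnothing$ and $p(\tau^\frown i)=q(\tau)^\frown i$. Let $q(\tau)$ be the least $\rho\supseteq p(\tau)$ such that $\Phi^{\rho\oplus B}_{|\tau|}(|\tau|)$ halts within $|\rho|$ steps. If there is no such $\rho$, let $q(\tau)=p(\tau)$.

The map $q$ is $B'$-computable. For $x\in\mathbb N^{\mathbb N}$, put $q(x)=\bigcup_kq(x{\restriction}k)$. Then $k\in(q(x)\oplus B)'$ iff the search at $x{\restriction}k$ succeeds. So $(q(x)\oplus B)'\le_Tx\oplus B'$, uniformly.

Let $W=\{\rho:\exists\tau\in U\ \rho\subseteq q(\tau)\}$. This tree is $B'$-computable, since a shortest witness $\tau$ has length at most $|\rho|$ and all its entries occur in $\rho$. Every path $G$ of $W$ is $q(x)$ for a path $x$ of $U$. This path is computed from $G\oplus B'$ by $x(k)=G(|q(x{\restriction}k)|)$.

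Let $W_s$ be the usual $B$-computable approximation to $W$, with default value $0$, so that it is total for every number $u$. Let $V$ consist of the strings $\langle(\rho(k),s_k):k<|\rho|\rangle$ in which $s_k$ is the least $s\ge k$ such that $W_s$ accepts all initial segments of $\rho{\restriction}(k+1)$. For *every* number $u$, this defines a tree with a $B$-index $v(u)$ computable from $u$.

When $u$ is an index of a tree $U$, each $\rho\in W$ has a unique lift to $V$. Each path of $V$ projects to a path of $W$, because the initial segments of the projection are accepted at arbitrarily late stages. For $\tau\in U$, let $F(\tau)$ be the lift of $q(\tau)$. Lifting is $B$-computable. We therefore have, uniformly in $u$:

* (a) $F:U\to V$ is monotone and $B'$-computable, and $|F(\tau)|\ge|\tau|$;
* (b) $(F(x)\oplus B)'\le_Tx\oplus B'$ for each path $x$ of $U$;
* (c) each path of $V$, together with $B'$, computes a path of $U$.

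**Iteration.** We may assume that membership of $\sigma$ in $S$ is decidable uniformly from $A^{(|\sigma|)}$. To arrange this, keep $\sigma$ unless one of its initial segments is rejected within $|\sigma|$ steps using only the $A^{(j)}$ with $j\le|\sigma|$. This does not change the paths.

By the recursion theorem, choose indices $u_\sigma$, computably in $\sigma$, such that $u_\sigma$ is an $A^{(|\sigma|+1)}$-index of
$$U_\sigma=\{\varnothing\}\cup\{\langle i\rangle^\frown\rho:\sigma^\frown i\in S,\ \rho\in V_{\sigma^\frown i}\},$$
where $V_\sigma$ is the tree with $A^{(|\sigma|)}$-index $v(u_\sigma)$. Since $v$ always produces indices of trees, all these are trees with total decision procedures. Put $S^*=V_\varnothing$.

For (i), property (c) turns a path $g_0$ of $V_\varnothing$ into a number $i_0$ with $\langle i_0\rangle\in S$ and a path $g_1$ of $V_{\langle i_0\rangle}$. Repeat. The procedure is uniformly computable in $g_0\oplus A^{(\omega)}$ and correct by arithmetical induction. It produces a path of $S$.

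For (ii), let $F_j:U_{f\restriction j}\to V_{f\restriction j}$ be the map from (a). Define
$$\rho_j^0=\varnothing,\qquad\rho_j^{k+1}=F_j(\langle f(j)\rangle^\frown\rho_{j+1}^k).$$
By induction on $k$, these strings lie in $V_{f\restriction j}$, increase with $k$, and have length at least $k$. So $g_j=\bigcup_k\rho^k_j$ is a path of $V_{f\restriction j}$. The sequence $(g_j)$ is computable from $f\oplus A^{(\omega)}$, and $g_j=F_j(\langle f(j)\rangle^\frown g_{j+1})$. By (b),
$$(g_j\oplus A^{(j)})'\le_Tg_{j+1}\oplus A^{(j+1)},$$
with an index computable from $j$ and $f$. Composing these reductions computes $(g_0\oplus A)^{(j)}$ from $g_j\oplus A^{(j)}$, with an index computable from $j$ and $f$. Correctness again follows by arithmetical induction. Take $g=g_0$. ∎

**Lemma 5.2.** If $T$ is basic, then $\mathrm{Cons}_T(Z)$ implies (∗).

*Proof.* By Lemma 4.1(b), $\bot$ is not valid. So $T|Z$ has a full $\omega$-model $M$, whose satisfaction class computes $Z^{(\omega)}$.

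Suppose first that $T\subseteq\mathrm{RCA}_0$. If $X^{(\omega)}$ exists, the $X$-computable sets form a full model of $T$. Indeed, this model has a code arithmetical in $X$, so $X^{(\omega)}$ computes its satisfaction class. Let $\widehat S_e$ be the result of applying Lemma 5.1 to $S_e$ with $A=Z$.

Suppose next that $T$ is $\mathrm{ACA}_0$ or $\mathrm{ACA}$. Then $Z^{(\omega)}$ is definable in $M$, by quantifying over finite jump sequences. So the satisfaction class of $M$ computes $Z^{(\omega\cdot2)}:=(Z^{(\omega)})^{(\omega)}$. If $X^{(\omega\cdot2)}$ exists, the sets arithmetical in $X$ form a full model of $\mathrm{ACA}$, since this model has a code arithmetical in $X^{(\omega)}$. Obtain $\widehat S_e$ by applying Lemma 5.1 twice, first with $A=Z^{(\omega)}$ and then with $A=Z$. A path of $S_e$ gives a path $g_1$ of the intermediate tree and a path $g_2$ of $\widehat S_e$ such that
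$$(g_1\oplus Z^{(\omega)})^{(\omega)}\text{ exists},\qquad(g_2\oplus Z)^{(\omega)}\le_Tg_1\oplus Z^{(\omega)}.$$
Hence $(g_2\oplus Z)^{(\omega\cdot2)}$ exists.

In both cases $\widehat S_e$ is uniformly $Z$-computable, and $S_e$ has a path iff some full $\omega$-model of $T|Z$ contains a path of $\widehat S_e$. Let $\sigma_e$ say that $\widehat S_e$ has no path. ∎

**Proposition 5.3.** If (∗) holds, the order $\Omega$ in Proposition 4.4(b) is a copy of $\omega_1^Z$.

*Proof.* Suppose $\Omega\cong L$ with $L$ computable in $Z$. Then $\sigma_e$ is not valid iff every hierarchy along $L+1$ omits $\sigma_e$ from its last level. This is a $\Pi^1_1$ condition whose only set parameter is $Z$. By (F2) and the recursion theorem, there is a $Z$-index $e$ of a tree that is well-founded iff $\sigma_e$ is not valid. This contradicts (∗).

So $\Omega$ is not isomorphic to an initial segment of any $Z$-computable well-order. By comparability, every such well-order is isomorphic to a proper initial segment of $\Omega$. The converse is part of Proposition 4.4(b). ∎

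## 6. Recovering recursion with arbitrary parameters

The next proposition is a local form of (F1). Coding jumps by ranks of trees is a known technique; see Goh [11, §5] and the work of Chen and Shore discussed there. Here the coding must be verified without assuming that the jumps exist.

**Proposition 6.1.** For a copy $\Omega$ of $\omega_1^Z$, the following are equivalent.

(a) $\mathrm{TR}(\Omega)$.

(b) Every well-order is comparable with $\Omega$.

(c) Every arithmetical recursion along $\Omega$, with arbitrary parameters, has a solution.

They imply that the hyperjump of $Z$ exists.

*Proof.* Clearly (c) implies (a).

Assume (a). Given a linear order $L$, select at each stage $\alpha\in\Omega$ the least element of $L$ not selected earlier, if there is one. This is a $\Pi^0_2$ recursion. If $L$ is a well-order, it compares $L$ with $\Omega$, which gives (b). Now run it simultaneously for all $Z$-computable linear orders. Exactly the well-orders among them are exhausted. So the set of their indices exists, and by (F2) so does the hyperjump.

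It remains to derive (c) from (b).

**Step 1: short orders.** Call a well-order *short* if each of its proper initial segments embeds in a $Z$-computable well-order. No well-order embeds in a proper initial segment of itself. It follows that $\Omega$ has no last element and, by (b), that every short order is isomorphic to an initial segment of $\Omega$.

The orders $\omega\cdot\Omega$ and $\omega^\Omega$ are short by (F2), and $\Omega$ embeds in both. Hence both are isomorphic to $\Omega$. In particular, the map $\alpha\mapsto\omega\cdot\alpha$ is available on $\Omega$.

**Step 2: derivatives.** We show that for every binary relation $\prec$ on $\mathbb N$ there is a sequence $(D_\delta)_{\delta\in\Omega}$ with
$$x\in D_\delta\iff\forall\gamma<\delta\ \exists y\prec x\ (y\in D_\gamma).\tag{2}$$

Let $W$ be the set of nonempty sequences of triples
$$\langle(x_0,\delta_0,i_0),\dots,(x_k,\delta_k,i_k)\rangle$$
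with $x_{j+1}\prec x_j$, with $\delta_{j+1}<\delta_j$ in $\Omega$, and with $i_j\in\mathbb N$ arbitrary. Its Kleene–Brouwer order is a well-order.

This order is short. A proper initial segment involves only finitely many first entries, so all its ordinal labels are at most some $\delta$. Take an isomorphism $g$ from $\Omega{\restriction}(\delta+1)$ to a $Z$-computable order $L$. Replace each triple $u=(x,\gamma,i)$ with $\gamma\le\delta$ by a pair $(a(u),g(\gamma))$, choosing $a$ so that the replacement is increasing on codes. This embeds the segment in the Kleene–Brouwer order of the tree of sequences of pairs whose second coordinates decrease in $L$. That tree is $Z$-computable and well-founded.

By Step 1, $W$ is isomorphic to an initial segment of $\omega^\Omega$. The proper extensions of any $w\in W$ form an interval. Subtraction of Cantor normal forms gives its order type as an element of $\omega^\Omega$, uniformly in $w$. This type depends only on the pair $(x,\delta)$ in the last entry of $w$; call it $\ell(x,\delta)$. Let $r(x,\delta)\in\Omega$ be the leading exponent of $\ell(x,\delta)+1$.

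If $w$ has no children, then $r(x,\delta)=0$. Otherwise, listing its children in order gives
$$\ell(x,\delta)=\sum_{j\in\mathbb N}\big(\ell(y_j,\gamma_j)+1\big).$$
Because of the third coordinate, each pair $(y,\gamma)$ with $y\prec x$ and $\gamma<\delta$ occurs infinitely often. Put $r_j=r(y_j,\gamma_j)$; these are bounded by $r(x,\delta)$. The $j$th summand lies in $[\omega^{r_j},\omega^{r_j+1})$. So the partial sums are below $\omega^{\sup_j(r_j+1)}$ and cofinal in it. In all cases, therefore,
$$r(x,\delta)=\sup\{r(y,\gamma)+1:y\prec x,\ \gamma<\delta\}.\tag{3}$$

Put $D_\delta=\{x:r(x,\delta)\ge\delta\}$. The implication from right to left in (2) follows from (3). For the converse, we show by induction on $\delta$ that the right side of (2) holds whenever $r(x,\varepsilon)\ge\delta$ for some $\varepsilon$. Given $\gamma<\delta$, equation (3) provides $y\prec x$ and $\varepsilon'$ with $r(y,\varepsilon')\ge\gamma$. The induction hypothesis and the implication already proved give $y\in D_\gamma$. This proves (2). Note that (2) makes the $D_\delta$ decreasing.

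**Step 3: ranked systems.** Suppose we are given a set of nodes, a rank function $\rho$ from nodes to $\Omega$, and, for each node $s$, a family $(E_{s,i})_{i\in J_s}$ of sets of nodes of smaller rank, where $J_s\subseteq\mathbb N$. Call the $E_{s,i}$ the *requirements* of $s$. We construct a set $V$ such that
$$s\in V\iff V\text{ meets every requirement of }s.\tag{4}$$

Consider pairs $(F,k)$ with $F$ a finite set of nodes and $k\in\mathbb N$. Declare $(G,k+1)\prec(F,k)$ when $F\subseteq G$ and $G$ meets $E_{s,i}$ for all $s\in F$ and all $i\in J_s$ with $i\le k$. Take $(D_\delta)$ as in (2). Induction on $\delta$ gives two closure properties.

* If $(F,k)\in D_\delta$, $F'\subseteq F$ and $k'\le k$, then $(F',k')\in D_\delta$. Use the same witnessing sets $G$.
* If $(F,k),(F',k)\in D_\delta$, then $(F\cup F',k)\in D_\delta$. Use unions of witnessing sets.

Put
$$V=\{s:\forall k\ \forall\delta\ (\{s\},k)\in D_\delta\}.$$

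Suppose $V$ meets every requirement of $s$. We show $(\{s\},k)\in D_\delta$ for all $k$, by induction on $\delta$. Let $G$ consist of $s$ and one element of $V\cap E_{s,i}$ for each $i\in J_s$ with $i\le k$. For $\gamma<\delta$, the induction hypothesis and closure under unions give $(G,k+1)\in D_\gamma$. Now (2) applies. Hence $s\in V$.

For the converse, we show by induction on $\rho(s)$ that
$$(\{s\},0)\in D_{\omega\cdot(\rho(s)+1)}\ \Longrightarrow\ V\text{ meets every requirement of }s.$$
Fix $i\in J_s$. Apply (2) successively at the ordinals $\omega\cdot\rho(s)+i,\dots,\omega\cdot\rho(s)$. We obtain $(G,i+1)\in D_{\omega\cdot\rho(s)}$, where $G$ contains some $t\in E_{s,i}$. Since $\rho(t)<\rho(s)$, we have $(\{t\},0)\in D_{\omega\cdot(\rho(t)+1)}$. By the induction hypothesis and the preceding paragraph, $t\in V$. This proves (4).

**Step 4: recursion.** Fix an arithmetical formula $\theta(m,\alpha,Y)$ and its parameters. Write all formulas in negation normal form. The nodes are pairs $(\alpha,\eta)$, where $\alpha\in\Omega$ and $\eta$ is a numerical instance of a subformula of $\theta$ or $\neg\theta$. The rank of $(\alpha,\eta)$ is $\omega\cdot\alpha+\mathrm{height}(\eta)$. Assign requirements as follows.

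* A conjunction or universal formula has one requirement $\{(\alpha,\eta')\}$ for each conjunct or instance $\eta'$.
* A disjunction or existential formula has one requirement, consisting of all $(\alpha,\eta')$ with $\eta'$ a disjunct or instance.
* If $t$ has value $\langle\beta,m\rangle$ with $\beta<\alpha$, then $t\in Y$ has the requirement $\{(\beta,\theta(m,\beta,Y))\}$, and $t\notin Y$ has the requirement $\{(\beta,\neg\theta(m,\beta,Y))\}$.
* Every other literal is evaluated with $Y=\varnothing$. It has no requirement if true, and one empty requirement if false.

Take $V$ satisfying (4). By induction on rank, exactly one of $(\alpha,\eta)$ and $(\alpha,\neg\eta)$ lies in $V$. Put
$$H_\alpha=\{m:(\alpha,\theta(m,\alpha,Y))\in V\}.$$
An external induction on subformulas shows that $(\alpha,\eta)\in V$ iff $\eta$ holds of $H_{<\alpha}$. So $H$ solves the recursion.

All transfinite inductions in this proof are arithmetical in sets already constructed, so they are available in $\mathrm{ACA}_0$. ∎

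## 7. Reflection from induction along computable well-orders

The following is the search-tree argument behind the theorem of Jäger and Strahm [4]. We arrange it so that the tree does not depend on the set witnesses.

**Lemma 7.1.** Let $n\ge1$, and assume $\mathrm{TI}_n(L)$ for every $Z$-computable well-order $L$. Then each true $\Sigma^1_{n+2}$ statement whose only set parameter is $Z$ holds in a coded $\omega$-model of $\mathrm{ACA}_0$ containing $Z$.

*Proof.* Write $\mathfrak O$ for $Z$. Conjoin the statement with a $\Pi^1_2$ axiom for $\mathrm{ACA}_0$ and with "$\mathfrak O$ defines a set". The result is logically equivalent to
$$\exists\vec X\,\forall\vec U\,\exists\vec V\ \theta(\vec X,\vec U,\vec V),$$
with $\theta\in\Pi^1_{n-1}$ in negation normal form. Fix true witnesses $\vec X$. Add set constants $c_i$, and reserve a tuple $\vec a$ of distinct constants for $\vec X$.

Starting from the empty set, build finite sets of sentences by carrying out a computable list of tasks. Each of the following tasks occurs infinitely often.

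* For a specified tuple of constants $\vec c$, choose a tuple $\vec d$ and add $\theta(\vec a,\vec c,\vec d)$.
* If a specified disjunction or existential sentence is present, choose and add a disjunct or instance.
* If a specified conjunction or universal sentence is present, add a specified conjunct or instance.

Instances use numerals and set constants. Admit a finite sequence of choices if the resulting set contains no false literal free of the $c_i$, and no pair $t\in c_i$, $t'\notin c_i$ with $t,t'$ of equal value. The admitted sequences form a $Z$-computable tree.

Call a node *realizable* if some interpretation of the constants, sending $\vec a$ to $\vec X$, makes all its sentences true. These sentences are instances of finitely many $\Pi^1_{n-1}$ formulas, so realizability is $\Sigma^1_n$. The root is realizable. Every realizable node has a realizable child, using unused constants for set witnesses. If the tree were well-founded, $\mathrm{TI}_n$ along its Kleene–Brouwer order would show that no node is realizable. So the tree has a path.

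Let $M_i$ be the set of values of terms $t$ such that $t\in c_i$ occurs on this path. By induction on the subformulas of $\theta$, the model $(M_i)_{i\in\mathbb N}$ satisfies all sentences on the path. It therefore satisfies $\forall\vec U\,\exists\vec V\,\theta(\vec a,\vec U,\vec V)$. ∎

## 8. Proofs of the theorems

### Theorem 1, from left to right

In parts 2 and 3, put $n=0$. In all three parts we have $\mathrm{Cons}_T(Z)$, and Section 3 gives $\mathrm{ACA}_0$. Property (∗) holds by $\Pi^1_1$ reflection or by Lemma 5.2.

If $n\ge1$, we also have $\mathrm{TI}_n(L)$ for each $Z$-computable well-order $L$. To see this, express $\mathrm{TI}_n(L)$ by a sentence, using $\mathfrak O$ and an index for $L$, with all other parameters universally quantified. After coding number quantifiers by singletons, this sentence is equivalent over $\mathrm{ECA}_0$ to a $\Pi^1_{n+2}$ sentence. It is valid, because every class definable in a full $\omega$-model is a set. So it is true by Lemma 4.1(b) and reflection.

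Now apply Proposition 4.4. In case (a), $\mathrm{ATR}_0$ holds and $\mathrm{TI}_n$ transfers to every well-order. This is (I).

In case (b), $\Omega$ is a copy of $\omega_1^Z$ by Proposition 5.3, and $\mathrm{TR}(\Omega)$ holds by Proposition 6.1. We have $\mathrm{TI}_n$ along every proper initial segment of $\Omega$, and hence along $\Omega$. This is (II).

### Theorem 1, from right to left

Assume $\mathrm A_n(Z)$. We first show that every well-order carries a hierarchy. This is immediate under (I).

Under (II), Proposition 6.1 gives a hierarchy $P$ along $\Omega$. Extend it to $\Omega+1$, with last level $C$. Every $\varphi\in R(C)$ is valid, and $L_\varphi$ is isomorphic to an initial segment of $\Omega$. So $\varphi\in C$ by Lemma 4.1, and $C$ is closed. Given a well-order $\Lambda$, compare it with $\Omega$. Copy $P$ along the comparison map, and use $C$ at all remaining points of $\Lambda$. This is a hierarchy along $\Lambda$.

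Consequently $[\lambda|Z]^\Lambda_T\varphi$ implies that $\varphi$ is valid. It remains to show that valid sentences of the relevant class are true.

Let $T$ be basic. Under either (I) or (II), all $\omega$-jumps exist. So every coded $\omega$-model has a full satisfaction class, and every set belongs to a full model of $\mathrm{ACA}_0$. Every full model of $\mathrm{ACA}_0$ satisfies $\mathrm{ACA}$, and hence $T$.

For $n=0$, suppose $\forall X\exists Y\,\theta$ is valid, with $\theta$ arithmetical. Given $X$, a full model of $T$ containing $X$ and $Z$ supplies a witness $Y$. For $n\ge1$, Lemma 7.1 shows that a false $\Pi^1_{n+2}$ sentence is not valid. This proves parts 1 and 2.

For part 3, suppose a $\Pi^1_1$ sentence about $Z$ is false. Under (I), hypothesis (H) puts $Z$ and a counterexample in a full model of $T$. Under (II), Proposition 6.1 and (F3) give a coded $\beta$-model $N$ of $\mathrm{ATR}_0$ containing $Z$. It contains a counterexample $X$. By (H), $N$ contains a full model of $T$ containing $X\oplus Z$. Being such a model is an arithmetical property of its code and satisfaction class, so it also holds outside $N$. In either case the sentence is not valid. ∎

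### Theorem 2

**(1)** By Theorem 1, $\mathrm{OF}_n$ is equivalent to $\mathrm A_n(\varnothing)$. So it is contained in $\mathrm{ATR}_0+\Pi^1_n\text{-}\mathrm{TI}$. Suppose the latter theory proves a $\Sigma^1_2$ sentence $\sigma$, and reason in $\mathrm{OF}_n$.

Under (I), $\sigma$ holds. Under (II), Proposition 6.1 and (F3) give a coded $\beta$-model satisfying the finitely many axioms used in the proof of $\sigma$. That model satisfies $\sigma$, and $\Sigma^1_2$ sentences pass upward from $\beta$-models. So $\sigma$ holds in this case too.

The assertion about consistency follows because $\mathrm{OF}_0\equiv\mathrm{RCA}_0+\mathrm{Cons}_T(\varnothing)$ by Theorem 1.

**(2)** Let $M$ consist of the sets hyperarithmetical in the hyperjump $\mathcal O^Z$. It satisfies $\mathrm{ACA}_0$. By (F4), it does not satisfy $\mathrm{ATR}_0$, which is $\Pi^1_2$-axiomatizable.

Every ill-founded $Z$-computable linear order has a descending sequence computable from $\mathcal O^Z$. So $M$ is correct about which $Z$-computable orders are well-orders. Their sum, taken in order of indices, is a well-order $\Omega\in M$ of type $\omega_1^Z$.

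The solution of an arithmetical recursion along a true well-order is hyperarithmetical in the order and the parameters. So $M$ satisfies $\mathrm{TR}(\Omega)$ and contains the isomorphisms showing that $\Omega$ is a copy of $\omega_1^Z$. Since $\Omega$ is truly well-ordered, $M$ satisfies $\mathrm{TI}_n(\Omega)$ for all $n$. Thus $M\models\mathrm A_n(Z)$ for all $n$, and Theorem 1 applies.

**(3)** If the hyperjump of $Z$ does not exist, Proposition 6.1 excludes (II). Apply Theorem 1(2). ∎
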